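\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\res}{res}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
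\newcommand{\sm}{\mathrm{sm}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title[Brauer groups of smooth loci on arbitrary varieties]{Brauer groups of smooth loci in linear systems on arbitrary varieties and torsors over relative Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Brauer group of the locus of smooth divisors in a $3$-very ample linear system on any smooth projective variety. It contains the torsion of the Picard group with index one or two, according to a parity rule. The rule fails for $2$-very ample bundles. When the extension splits, an even Clifford algebra represents the extra class. We also compute the Tate--Shafarevich group of the relative Jacobian for all $3$-very ample linear systems on surfaces other than the plane cubics, where it was known.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
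\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

We work over $\C$. Varieties are connected, and $\chi$ denotes the topological Euler characteristic.

\subsection{Overview and main results}
Let $L$ be a very ample line bundle on a smooth projective variety $X$ of dimension $n\geq1$. Write $\Delta\subset|L|$ for the discriminant and
\[
B=|L|_\sm=|L|\setminus\Delta
\]
for the space of smooth divisors. Hartlieb and Pi \cite{HP} proved that $\Br(B)$ is $0$ or $\Z/2\Z$ if $X$ is simply connected and $L$ satisfies a condition $(\dagger)$. This condition requires, among other things, that the $2$-nodal locus and its natural double cover be irreducible. Which group occurs depends on the class of that cover modulo $2$. They check $(\dagger)$ and compute the class separately for the plane, for K3 surfaces of Picard rank one, and for general cubic fourfolds.

Our main result removes the hypothesis on $X$, replaces $(\dagger)$ by a standard positivity condition, and identifies the group. Recall that $L$ is \emph{$k$-very ample} if $H^0(X,L)\to H^0(\zeta,L|_\zeta)$ is onto for every finite subscheme $\zeta$ of length at most $k+1$. For instance, a product of $k$ very ample bundles is $k$-very ample. Put
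\[
\Gamma=\Pic(X)_\tors\simeq H^1(X,\Q/\Z).
\]

\begin{thm}\label{thm:main}
Let $L$ be a $3$-very ample line bundle on a smooth projective variety $X$ of dimension $n$, with $(X,L)\neq(\PP^1,\cO(3))$.
\begin{enumerate}
\item[(i)] If $n$ is odd, then $\Br(|L|_\sm)\simeq\Gamma\oplus\Z/2\Z$.
\item[(ii)] If $n$ is even, $\chi(X)$ is odd, and $L\simeq M^{\otimes2}\otimes\tau$ with $M\in\Pic(X)$ and $\tau\in\Gamma$, then
\[
\Br(|L|_\sm)\simeq(\Gamma\oplus\Z\xi)/(2\xi-\tau).
\]
This extension of $\Z/2\Z$ by $\Gamma$ splits if and only if $L$ is a square.
\item[(iii)] In all other cases, $\Br(|L|_\sm)\simeq\Gamma$.
\end{enumerate}
\end{thm}

For the twisted cubic the group is zero. For projective spaces we obtain the following, of which the case $n=2$ is due to \cite{HP}.

\begin{cor}\label{cor:Pn}
For $d\geq3$ and $(n,d)\neq(1,3)$, the group $\Br(|\cO_{\PP^n}(d)|_\sm)$ is $\Z/2\Z$ if $(n+1)d$ is even, and zero otherwise.
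\end{cor}

Theorem~\ref{thm:general} describes $\Br(B)$ for every very ample $L$, in terms of the divisors with several singular points. We use it to show that Theorem~\ref{thm:main} is sharp, and that very ampleness alone gives no bound.

\begin{thm}\label{thm:sharp}
For the $2$-very ample bundle $\cO(2,2)$ on $\PP^1\times\PP^1$, we have $\Br(B)\simeq(\Z/2\Z)^2$. For $\cO(1)$ on the Fermat surface of degree $d\geq3$, the group $\Br(B)$ contains $(\Z/(d-1)\Z)^{d-1}$.
\end{thm}

Hartlieb and Pi ask for a Brauer--Severi variety representing the nonzero class for plane curves of even degree. Theorem~\ref{thm:clifford} constructs the summand $\Z/2\Z$ in all split cases of Theorem~\ref{thm:main}. For their problem, the answer is the case $n=2$ of the next statement. Let $Q^f=\C[x_0,\dots,x_n]/(\partial_0f,\dots,\partial_nf)$ be the Jacobian ring of a form $f$.

\begin{thm}\label{thm:jacobian}
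Let $n\geq2$ and $d\geq4$ be even, and put $s=(n+1)(d-2)/2$. Then $\Br(|\cO_{\PP^n}(d)|_\sm)$ is generated by the even Clifford algebra of the multiplication pairing $Q^f_s\times Q^f_s\to Q^f_{2s}$.
\end{thm}

Now let $X=S$ be a surface, $\cJ=\Pic^0_{\cC/B}$ the relative Jacobian of the universal curve, and $\Sha(\cJ)=H^1_{\text{\'et}}(B,\cJ)$. For plane curves of degree $d$, this group is $\Z/d\Z$ if $d\geq4$ and $\Z/6\Z$ if $d=3$ by \cite{HP}. To state the general result, let $H^2(S,\Q/\Z)_\pr$ and $L^\perp\subset\Pic(S)$ be the subgroups of classes of degree zero on the curves of $|L|$, and set
\[
\Sha(S,L)=H^2(S,\Q/\Z)_\pr\big/(L^\perp\otimes\Q/\Z).
\]

\begin{thm}\label{thm:sha}
Let $L$ be a very ample line bundle on a smooth projective surface $S$. Assume that $\dim|L|\geq5$ and that the non-integral curves have codimension at least $3$ in $|L|$. Then
\[
\Sha(\cJ)\simeq\Pic(S)[e]\oplus\Sha(S,L),\qquad e=\deg\Delta=\chi(S)+2K_S\cdot L+3L^2.
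\]
If $m>0$ generates $L\cdot\Pic(S)\subset\Z$, there is an exact sequence
\[
0\to\Z/m\Z\cdot[\Pic^1_{\cC/B}]\to\Sha(S,L)\to\Br(S)\to0.
\]
The assumptions hold whenever $L$ is $3$-very ample and $(S,L)\neq(\PP^2,\cO(3))$.
\end{thm}

Plane cubics show that codimension $2$ is not enough. We do not know whether the assumption $\dim|L|\geq5$ is needed.

Finally, \cite{HP} asks whether the smooth locus of a general Lagrangian fibration has trivial Brauer group when the base has large dimension. In Section~\ref{sec:kummer} we show that this fails in generalized Kummer type.

\subsection{Related works}
Section~\ref{sec:general} is the Borel--Moore argument of \cite{HP}, carried out without its hypotheses. The new input for Theorem~\ref{thm:main} is in Section~\ref{sec:binodal}. The class computed there is an instance of the double point formula \cite[\S9.3]{Fu}, which \cite{HP} applies to quartic surfaces. The tangent space argument in Proposition~\ref{prop:3va} is the one used for weakly defective varieties \cite{CC}.

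For $k$-jet ample $L$, Aumonier \cite{Au} identifies the homology of the space of nonsingular sections with that of a space of continuous sections in degrees below $(k-1)/2$. He deduces the stable rational cohomology, and computes $H_2(-,\Z/2\Z)$ for plane curves of degree at least $6$. Di Lorenzo and Pirisi \cite{DP} computed the Brauer groups of the stacks of smooth plane curves, and described the class of order two for quartics. Relating Clifford invariants of cup product forms to spin obstructions goes back to Serre \cite{Se} and Saito \cite{Sa}.

For K3 surfaces, the group $\Sha(S,L)$ and its exact sequence are due to Huybrechts and Mattei \cite{HM1}. They show in \cite{HM2} that, for primitive $L$, it classifies the torsors with a good hyperk\"ahler model. Theorem~\ref{thm:sha} imposes no condition on a torsor along $\Delta$. It is an analogue for $H^1$ of Woolf's Franchetta theorem \cite{Wo}, which computes $H^0$ when the non-integral divisors have codimension at least $2$.

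\section{Brauer groups for very ample line bundles}\label{sec:general}

We write $\Lambda=\Q/\Z$, identified with the roots of unity, and use additive notation for line bundles. Let $N=\dim|L|$, and let $H$ be the hyperplane class of $|L|$. We view $X$ inside $|L|^\vee$, so that $x\in X$ defines a hyperplane $x^\perp\subset|L|$. The variety
\[
\Sigma=\{(D,x)\mid x\in\Sing D\}\subset|L|\times X
\]
is a $\PP^{N-n-1}$-bundle over $X$. Let $\nu\colon\Sigma\to\Delta$ be the projection. At $(D,x)$, the differential of $\nu$ has image in the tangent space of $x^\perp$. It is injective exactly when $x$ is a \emph{node} of $D$, that is, has nondegenerate Hessian.

If $\Delta$ is not a hypersurface, then $\Br(B)=0$ by purity. So assume that it is one, of degree $e$. Then a general member of $\Delta$ has one node and no other singular point \cite[Chapter~1]{GKZ}. Let $Z\subsetneq\Delta$ be the closure of the set of divisors with more than one singular point, and put $W=\nu^{-1}(Z)$. Let $W_1,\dots,W_r$ be the components of $W$ which are divisors in $\Sigma$. Thus $H_{2N-4}(W,\Lambda)=\bigoplus_i\Lambda[W_i]$.

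\begin{thm}\label{thm:general}
Let $L$ be very ample, with $\Delta$ a hypersurface. The residue along $\Delta$ gives an isomorphism
\[
\Br(B)\simeq\Big\{\phi\in H^1(\Sigma\setminus W,\Lambda)\ \Big|\ \sum_i\res_{W_i}(\phi)\,\nu_*[W_i]=0\in H_{2N-4}(Z,\Lambda)\Big\}.
\]
Consequently there is an exact sequence
\[
0\to\Gamma\to\Br(B)\to\bigoplus_i\Lambda[W_i]\xrightarrow{(\mathrm{cl},\,\nu_*)}H^2(\Sigma,\Lambda)\oplus H_{2N-4}(Z,\Lambda).
\]
\end{thm}

\begin{proof}
Since $\Pic(B)=\Z/e\Z$ is finite, the Kummer sequence gives $\Br(B)=H^2(B,\Lambda)$. In the Gysin sequence
\[
\Lambda[\Delta]\to H^2(|L|,\Lambda)\to H^2(B,\Lambda)\to H_{2N-3}(\Delta,\Lambda)\to H^3(|L|,\Lambda)=0,
\]
the first map is multiplication by $e$ on $\Lambda$, hence onto. So $\Br(B)\simeq H_{2N-3}(\Delta,\Lambda)$. As $\dim Z\leq N-2$, we have an exact sequence
\[
0\to H_{2N-3}(\Delta,\Lambda)\to H^{\mathrm{BM}}_{2N-3}(\Delta\setminus Z,\Lambda)\xrightarrow{\ \partial\ }H_{2N-4}(Z,\Lambda).
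\]
The map $\Sigma\setminus W\to\Delta\setminus Z$ is proper and bijective, so it is a homeomorphism. Poincar\'e duality identifies the middle group with $H^1(\Sigma\setminus W,\Lambda)$. By naturality for the map of pairs $(\Sigma,W)\to(\Delta,Z)$, we have $\partial=\nu_*\circ\res$. This is the first claim. The second follows from the exact sequence
\[
0\to H^1(\Sigma,\Lambda)\to H^1(\Sigma\setminus W,\Lambda)\xrightarrow{\res}\bigoplus_i\Lambda[W_i]\to H^2(\Sigma,\Lambda)
\]
and from $H^1(\Sigma,\Lambda)=H^1(X,\Lambda)=\Gamma$.
\end{proof}

For an abelian group $A$ and $a\in A$, put $A[a/2]=(A\oplus\Z\xi)/(2\xi-a)$. Up to isomorphism, it depends only on $a$ modulo $2A$. An element $\xi+b$ is torsion if and only if $a+2b$ is, and has order two if and only if $a+2b=0$. Hence $A_\tors$ has index two in $A[a/2]_\tors$ if $a\in2A+A_\tors$, and index one otherwise. In the first case, the extension splits exactly when $a\in2A$.

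\begin{cor}\label{cor:root}
Suppose that $r=1$ and that $W_1\to\nu(W_1)$ has degree two. Then $\Br(B)\simeq\Pic(\Sigma)[W_1/2]_\tors$.
\end{cor}

\begin{proof}
Let $P\subset\Div(\Sigma)$ be the group of principal divisors. Kummer theory gives $H^1(\C(\Sigma),\Lambda)=P\otimes\Lambda$, and the residues form the map to $\Div(\Sigma)\otimes\Lambda$. By purity and Theorem~\ref{thm:general}, $\Br(B)$ is the preimage of $(\frac12\Z/\Z)\cdot W_1$. With $\Div'=\Div(\Sigma)+\frac12\Z W_1$, this preimage is
\[
\ker(P\otimes\Lambda\to\Div'\otimes\Lambda)=\mathrm{Tor}_1(\Div'/P,\Lambda)=(\Div'/P)_\tors.\qedhere
\]
\end{proof}

Condition $(\dagger)$ implies the hypothesis of Corollary~\ref{cor:root}. For simply connected $X$ we thus recover the theorem of Hartlieb and Pi.

\section{The $2$-nodal locus}\label{sec:binodal}

This section proves Theorem~\ref{thm:main}. We first compute the class of $W_1$ modulo $2$, and then show that $3$-very ampleness gives the required irreducibility.

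\subsection{The class of the $2$-nodal locus}
Let $R\subset\Sigma$ be the set of pairs $(D,x)$ such that $x$ is not a node. The Hessian is a map $T_X\to\Omega_X(L+H)$ on $\Sigma$. So $R$ is the zero set of its determinant, a section of $n(L+H)+2K_X$.

\begin{lem}\label{lem:conductor}
Assume that $\Delta$ is a hypersurface. There is a divisor $\mathfrak c$ on $\Sigma$, supported on $W\cup R$, of class
\[
(e-n-1)H-(n+1)L-2K_X,
\]
whose multiplicity along a prime divisor $F$ with general point $(D,x)$ is
\begin{enumerate}
\item[(a)] one, if the singularities of $D$ are exactly two nodes;
\item[(b)] even, if $x$ is the only singular point of $D$;
\item[(c)] two, if $x$ is the only singular point of $D$ and has type $A_2$.
\end{enumerate}
In case \textup{(c)}, the Hessian determinant vanishes to order one along $F$.
\end{lem}

\begin{proof}
Since $\nu$ is birational, the dualizing sheaves of $\Sigma$ and $\Delta$ agree at the generic point. Define $\mathfrak c$ by $\nu^*\omega_\Delta=\omega_\Sigma(\mathfrak c)$. Outside $W\cup R$ the map $\nu$ is a local isomorphism, which gives the support. The variety $\Sigma$ is the zero scheme of a section of the jet bundle $J^1(L)\boxtimes\cO(1)$, so
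\[
K_\Sigma=(n-N)H+(n+1)L+2K_X.
\]
Together with $\omega_\Delta=(e-N-1)H$, this gives the class.

In all three cases $\nu$ is generically finite on $F$. Let $\Pi\subset|L|$ be a general plane. By Bertini's theorem, $\nu^{-1}(\Pi)$ is the normalization of the plane curve $\Delta\cap\Pi$, and it meets $F$ transversally at general points of $F$. By adjunction, $\mathfrak c$ restricts to the conductor of $\Delta\cap\Pi$.

In case (a), $\Delta$ has two smooth branches at $D$ with distinct tangent hyperplanes $x^\perp$ and $y^\perp$. So $\Delta\cap\Pi$ has an ordinary node, and the conductor has multiplicity one on each branch. In case (b), $\Delta\cap\Pi$ is unibranch, and the multiplicity is twice the $\delta$-invariant. In case (c), the Tjurina scheme has length two, so $|L|$ is a versal deformation of the singularity. Up to smooth parameters, the family is $z_1^3+az_1+b+z_2^2+\dots+z_n^2$. Hence $\Delta\cap\Pi$ has an ordinary cusp. Moreover $z_1$ is a local equation of $F$ in $\Sigma$, and the Hessian determinant is a unit times $z_1$.
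\end{proof}

\begin{defn}
A very ample $L$ satisfies $(*)$ if $\Delta$ is a hypersurface, $r=1$, and a general member of $\nu(W_1)$ has two nodes and no other singular point.
\end{defn}

\begin{thm}\label{thm:star}
If $L$ satisfies $(*)$, then
\[
\Br(B)\simeq\Pic(\Sigma)[w/2]_\tors,\qquad w=(e+n+1)H+(n+1)L.
\]
If moreover $N\geq n+2$, then \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold.
\end{thm}

\begin{proof}
Lemma~\ref{lem:conductor}(a) and (b) give $W_1\equiv\mathfrak c\equiv w$ modulo $2\Pic(\Sigma)$. So the first claim follows from Corollary~\ref{cor:root}.

For $N\geq n+2$ we have $\Pic(\Sigma)=\Pic(X)\oplus\Z H$, with torsion subgroup $\Gamma$. A Lefschetz pencil spanned by $Y$ and $Y'$ gives the classical formulas
\[
e=\int_Xc_n(J^1(L))=(-1)^n\big(\chi(X)-2\chi(Y)+\chi(Y\cap Y')\big).
\]
A smooth projective variety of odd dimension has even Euler characteristic. So for odd $n$ the degree $e$ is even. Then $w\in2\Pic(\Sigma)$, which proves (i).

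For even $n$ we have $w\equiv(e+1)H+L$. This lies in $2\Pic(\Sigma)+\Gamma$ if and only if $e$ is odd and $L=2M+\tau$ with $\tau\in\Gamma$. When $L$ has this form, $c_n(J^1(L))\equiv c_n(\Omega_X)$ modulo $2$ as Chern numbers, so $e\equiv\chi(X)$. If this number is odd, then $w\equiv\tau$ and $\Br(B)\simeq\Gamma[\tau/2]$. This proves (ii) and (iii).
\end{proof}

\subsection{$3$-very ample line bundles}
If $L$ is $3$-very ample, no subscheme of length four lies in a plane. In particular, every curve in $X$ has degree at least $3$.

\begin{lem}\label{lem:jets}
Let $L$ be $3$-very ample. Choose local coordinates and trivializations of $L$. Each of the following lists consists of $2n+2$ linearly independent functionals of $f\in H^0(X,L)$:
\begin{enumerate}
\item[(a)] $f(x)$, $\partial_if(x)$, $f(y)$, $\partial_if(y)$, for $x\neq y$;
\item[(b)] $f(x)$, $\partial_if(x)$, $\partial_v\partial_if(x)$, $\partial_v^3f(x)$, for $0\neq v\in T_xX$.
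\end{enumerate}
\end{lem}

\begin{proof}
It is enough to show that any nontrivial linear combination is induced by a nonzero functional on a subscheme of length at most four. In (a), the combination involves two points and at most one tangent vector at each. In (b), put $x=0$. The combination is
\[
(\alpha+\partial_{u'}+\partial_v\partial_u+\gamma\partial_v^3)f(0).
\]
If $\gamma\neq0$, scale so that $\gamma=1$, and use the arc $t\mapsto tv+t^2u/6+t^3u'/6$ modulo $t^4$. If $\gamma=0$ and $u\notin\C v$, use $(s,t)\mapsto sv+tu+stu'$ modulo $(s^2,t^2)$. If $\gamma=0$ and $0\neq u\in\C v$, scale so that $u=v$, and use $t\mapsto tv+t^2u'/2$ modulo $t^3$. In these cases the combination is $\alpha f(0)$ plus the top derivative of the restriction of $f$. If $\gamma=0$ and $u=0$, a subscheme of length two suffices.
\end{proof}

\begin{prop}\label{prop:3va}
Let $L$ be $3$-very ample and $(X,L)\neq(\PP^1,\cO(3))$. Then $N\geq2n+1$ and $L$ satisfies $(*)$, with $W=W_1$. Moreover $R$ is an irreducible divisor, and at its general point $(D,x)$ the only singularity of $D$ has type $A_2$.
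\end{prop}

\begin{proof}
Lemma~\ref{lem:jets} gives $N\geq2n+1$. Consider the triples $(D,x,[v])$, where $(D,x)\in\Sigma$ and $v$ is in the kernel of the Hessian. By Lemma~\ref{lem:jets}(b), they form a $\PP^{N-2n-1}$-bundle $R'$ over the projectivized tangent bundle of $X$. So $R'$ is irreducible of dimension $N-2$, and its image $R$ is a proper nonempty subset of $\Sigma$. It follows that $\nu$ is generically an immersion and $\Delta$ is a hypersurface.

As $R$ is the zero set of a section of a line bundle, it is an irreducible divisor, and $R'\to R$ is generically finite. Thus the Hessian has corank one at a general point of $R$. There $\partial_v^3f\neq0$ by Lemma~\ref{lem:jets}(b), so the singularity has type $A_2$.

Next let $V$ be the scheme of triples $(D,x,y)$ with $x\neq y$ singular points of $D$. By Lemma~\ref{lem:jets}(a), it is a $\PP^{N-2n-2}$-bundle over the complement of the diagonal in $X\times X$. So it is empty, or smooth and irreducible of dimension $N-2$. It dominates $W$ and $Z$.

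We claim that $W$ is a divisor. Otherwise $R\not\subset W$, and Lemma~\ref{lem:conductor}(c) gives $\mathfrak c=2R$ and
\[
(e-n-1)H-(n+1)L-2K_X=2n(L+H)+4K_X
\]
in $\Pic(\Sigma)=\Pic(X)\oplus\Z H$. Hence $-6K_X=(3n+1)L$, and $X$ is Fano. By Mori's theorem \cite{Mo}, a Fano manifold of dimension $n$ contains a rational curve $C$ with $-K_X\cdot C\leq n+1$. Since $L\cdot C\geq3$, we get $3n+1\leq2(n+1)$. So $n=1$, $X=\PP^1$ and $\deg L=3$, which was excluded.

Thus $V\to W$ is generically finite. A general $D\in Z$ therefore has finitely many singular points, and $\dim Z=N-2$. By generic smoothness, $V\to Z$ is \'etale over $D$. Its fibre is the complement of the diagonal in the square of the scheme $\Sing D$. So $\Sing D$ is reduced, which means that it consists of nodes. For each node $x$, \'etaleness at a point $(D,x,y)$ shows that the projective tangent space of $Z$ at $D$ lies in $x^\perp$. That space has codimension two, so the nodes are collinear in $|L|^\vee$. No three points of $X$ are collinear, so there are exactly two nodes. This proves $(*)$. It also shows that $R\neq W$, which gives the last claim.
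\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:Pn}]
Combine Proposition~\ref{prop:3va} with Theorem~\ref{thm:star}, noting that $2n+1\geq n+2$. For $\PP^n$ we have $\Gamma=0$ and $\chi=n+1$. For the twisted cubic $W$ is empty, so $\Br(B)=0$ by Theorem~\ref{thm:general}.
\end{proof}

\section{Clifford algebras}\label{sec:clifford}

For odd $\rho$, the group of similitudes of a nondegenerate quadratic form of rank $\rho$ is $\mathrm{SO}_\rho\times\mathbb G_m$. So a vector bundle of rank $\rho$ with a nondegenerate form, possibly with values in a line bundle, defines an $\mathrm{SO}_\rho$-torsor. Through the spin representation, this torsor defines an Azumaya algebra, the \emph{even Clifford algebra}. Its Brauer class is the image of the obstruction in $H^2(-,\mu_2)$ to lifting the torsor to $\mathrm{Spin}_\rho$. Over a field, the class does not change if we rescale the form or add hyperbolic planes.

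We construct such an algebra $\mathcal A$ on $B$ in two situations.

\smallskip\noindent\emph{Odd $n$.} Let $\cH$ be the middle de Rham cohomology of the universal smooth divisor. The cup product on it is symmetric. If its rank is even, add a trivial form of rank one. Let $\mathcal A$ be the even Clifford algebra.

\smallskip\noindent\emph{Even $n$, odd $\chi(X)$, and $L=2M$.} Let $\widehat B\subset H^0(X,L)$ be the set of equations of smooth divisors. For $f\in\widehat B$, let $X_f$ be the double cover $z^2=f$ of $X$. Let $\cH$ be the bundle on $\widehat B$ formed by the anti-invariant parts of $H^n_{\mathrm{dR}}(X_f)$. By Poincar\'e duality, its rank is congruent modulo $2$ to
\[
\chi(X_f)-\chi(X)=\chi(X)-\chi(\{f=0\}),
\]
which is odd. The action $(f,z)\mapsto(\lambda^2f,\lambda z)$ makes $\cH$ a $\mathbb G_m$-equivariant quadratic bundle on which $-1$ acts by the scalar $-1$. The $\mathrm{SO}_\rho$-torsor therefore descends to $B$. Let $\mathcal A$ be the associated algebra.

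\begin{thm}\label{thm:clifford}
Let $L$ satisfy $(*)$. In both situations, $\Br(B)=\Gamma\oplus\Z/2\Z\cdot[\mathcal A]$.
\end{thm}

\begin{proof}
The class $[\mathcal A]$ is killed by $2$, and $\Gamma$ has index at most two. So we must show that $[\mathcal A]\notin\Gamma$.

Near a general point of $\nu(W_1)$, choose coordinates with $\Delta=\{t_1t_2=0\}$. Let $\mathbb T\subset B$ be the torus $|t_1|=|t_2|=\epsilon$, with the other coordinates fixed. It is the tube over a loop in $\Delta$ which is a meridian of $W_1$ in $\Sigma$. Hence the value on $\mathbb T$ of a class in $\Br(B)=H^2(B,\Lambda)$ is, up to sign, its image in $\Lambda[W_1]$ in Theorem~\ref{thm:general}. In particular $\Gamma$ vanishes on $\mathbb T$.

In the second situation, lift the coordinate neighbourhood to $H^0(X,L)$. In both situations $\cH$ is flat on $\mathbb T$, and comes from a family of even-dimensional varieties acquiring two nodes. The vanishing cycles are disjoint spheres with self-intersection $\pm2$. For the double covers they are anti-invariant, since $z\mapsto-z$ reverses the orientation of the sphere $z^2+\sum x_i^2=\epsilon$. By the Picard--Lefschetz formula, the two monodromies are the reflections $s_1,s_2$ in the first two vectors of an orthonormal basis $v_1,\dots,v_\rho$.

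Their images in $\mathrm{SO}_\rho$ are $-s_1$ and $-s_2$. These lift to $v_2v_3\cdots v_\rho$ and $v_1v_3\cdots v_\rho$ in $\mathrm{Spin}_\rho$, which anticommute. For a flat bundle on a torus, the spin obstruction is the commutator of such lifts. Therefore $[\mathcal A]$ takes the value $1/2$ on $\mathbb T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobian}]
Write $d=2k$ and $K=\C(\widehat B)$. Since $\Br(B)\to\Br(K)$ is injective, we may compare the algebra in the statement with $\mathcal A$ over $K$. The step $F^{n/2+1}$ of the Hodge filtration of $\cH_K$ is isotropic, with orthogonal complement $F^{n/2}$. So $\cH_K$ is the sum of a hyperbolic form and its middle Hodge piece. That piece has odd rank and Clifford class $[\mathcal A]$.

We use the theorem of Griffiths and Carlson--Griffiths \cite{CG}. For a smooth hypersurface $\{G=0\}\subset\PP^{n+1}$ of degree $d$, the residue map identifies the primitive part of $H^{n/2,n/2}$ with the piece of $Q^G$ of degree $(n/2+1)d-n-2$. Up to a nonzero scalar, it identifies the cup product with multiplication into the socle. The residue map is algebraic, so this holds over $K$.

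Take $G=u^d-f$, so that $Q^G=Q^f\otimes\C[u]/(u^{d-1})$. The double cover $X_f$ is the quotient of $\{G=0\}$ given by $z=u^k$. Hence $\cH$ is the eigenspace on which $\zeta\in\mu_d$ acts by $\zeta^k$. The residue of $u^jg$, for $g\in Q^f$, has character $\zeta^{j+1}$. So the middle Hodge piece of $\cH_K$ is $u^{k-1}Q^f_s$, and it pairs with itself into $u^{d-2}Q^f_{2s}$. It is therefore similar to the multiplication form on $Q^f_s$. In particular that form has odd rank. It is nondegenerate at every point of $B$ by Macaulay duality, so it defines an Azumaya algebra on $B$, of class $[\mathcal A]$. Now apply Theorem~\ref{thm:clifford}.
\end{proof}

\section{Torsors over relative Jacobians}\label{sec:torsors}

We now prove Theorem~\ref{thm:sha}, and make its assumptions on $(S,L)$. The plan is to compute $H^1(B,\mathbb V)$ for the local system $\mathbb V=\cJ_\tors$. The main point is to control the ramification of its classes along $\Delta$.

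The discriminant is a hypersurface. Otherwise all fibres of $\nu$ would be curves, and $\Delta$ would be a family of non-reduced curves of codimension two. Let $\pi\colon\cC\to|L|$ be the universal curve, a $\PP^{N-1}$-bundle over $S$. Let $\Delta^\circ\subset\Delta$ be the smooth dense open set of integral curves whose only singularity is one node. Put
\[
B'=B\cup\Delta^\circ,\qquad \cC'=\pi^{-1}(B'),\qquad j\colon B\hookrightarrow B'.
\]
The complements of $B'$ in $|L|$ and of $\cC'$ in $\cC$ have codimension at least two.

Let $C$ be a smooth curve near $C_0\in\Delta^\circ$. The vanishing cycle $\delta\subset C$ is nonseparating. By the Picard--Lefschetz formula, the invariants of the local monodromy on $H^1(C,\Lambda)$ are $H^1(C_0,\Lambda)$. The coinvariants are the quotient by the multiples of the class dual to $\delta$. Restriction identifies this quotient with
\[
H^1(C\setminus\delta,\Lambda)=H^1(C_0\setminus\Sing C_0,\Lambda).
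\]
This is compatible with parallel transport, since the complements of the Milnor fibres form a fibre bundle over a tubular neighbourhood of $\Delta^\circ$. Thus $j_*\mathbb V=R^1\pi_*\Lambda$ on $B'$, and $R^1j_*\mathbb V$ is the local system $\mathbb M$ on $\Delta^\circ$ with stalks $H^1(C_0\setminus\Sing C_0,\Lambda)$. We obtain an exact sequence
\begin{equation}\label{eq:five}
0\to H^1(B',R^1\pi_*\Lambda)\to H^1(B,\mathbb V)\to H^0(\Delta^\circ,\mathbb M)\to H^2(B',R^1\pi_*\Lambda).
\end{equation}

\begin{lem}\label{lem:pencil}
Let $x\in S$ be general, and let $\ell$ be a general pencil of curves of $|L|$ singular at $x$. Then all members of $\ell$ are integral, and the general one lies in $\Delta^\circ$. Moreover $\ell$ has a base point $y\neq x$ at which its members meet transversally.
\end{lem}

\begin{proof}
Let $I\subset|L|$ be the closed set of non-integral curves. For the first claim, it suffices to show that no prime divisor $F\subset\nu^{-1}(I)$ dominates $S$. Suppose one does. Then $\nu(F)$ has codimension exactly three, and the general fibre of $F\to\nu(F)$ is a curve $A\subset S$. By generic smoothness, the tangent space of $\nu(F)$ at the corresponding point lies in $a^\perp$ for general $a\in A$. So $A$ lies in a plane.

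Hence $S$ contains infinitely many irreducible plane curves. The members of $|L|$ containing one of them form a linear space of dimension at least $N-3$. This space lies in $I$, as at most one of its members is integral. Each such space arises from only finitely many curves. This contradicts $\dim I\leq N-3$. The second claim holds because $\nu^{-1}(\Delta^\circ)$ is dense in $\Sigma$.

The curves singular at $x$ define a map $S\dashrightarrow\PP^{N-3}$ with nondegenerate image. Since $N-3\geq2$ and the general such curve is integral, the image is not a curve. So it is a surface, and Bertini's theorem provides $y$.
\end{proof}

\begin{lem}\label{lem:invariants}
The restriction map $\Gamma=H^1(S,\Lambda)\to H^0(\Delta^\circ,\mathbb M)$ is bijective.
\end{lem}

\begin{proof}
Let $\ell=\{C_t\}$ be the pencil of Lemma~\ref{lem:pencil}, with finite base locus $E$, and let $g\colon S\setminus E\to\ell$ be the induced map. Choose a dense affine open set $U\subset\ell\cap\Delta^\circ$ over which $g$ is a topological fibre bundle. As $H^2(U,\Lambda)=0$, the sequence
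\[
0\to H^1(U,\Lambda)\xrightarrow{g^*}H^1(g^{-1}U,\Lambda)\to H^0(U,R^1g_*\Lambda)\to0
\]
is exact. The fibres of $g$ are integral. So a class in the middle group has one residue $r_t\in\Lambda$ for each $t\in\ell\setminus U$, and $g^*$ preserves residues. Also $H^0(\Delta^\circ,\mathbb M)$ injects into $H^0(U,R^1g_*\Lambda)$, because $\Delta^\circ$ is connected and $H^1(C_t\setminus\{x\},\Lambda)$ injects into $H^1(C_t\setminus E,\Lambda)$.

If $a\in\Gamma$ maps to zero, then $a=g^*\psi$ on $g^{-1}U$. The class $\psi$ has no residues, so $\psi=0$ and $a=0$.

Conversely, lift a section $\sigma$ of $\mathbb M$ to $\phi\in H^1(g^{-1}U,\Lambda)$, with residues $r_t$. In suitable coordinates at $y$, the curves $C_t$ are the lines through the origin. For $t_0\in U$, a small loop around $y$ in $C_{t_0}$ links each of the other lines once. So $\phi$ takes the value $\sum r_t$ on this loop. This value is zero, since $\sigma(t_0)$ is defined on all of $C_{t_0}\setminus\{x\}$. Hence the $r_t$ are the residues of some $\psi\in H^1(U,\Lambda)$. The class $\phi-g^*\psi$ has no residues, so it extends to $S$, and its image is $\sigma$.
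\end{proof}

\begin{lem}\label{lem:leray}
We have $H^1(B',R^1\pi_*\Lambda)\simeq H^2(S,\Lambda)_\pr$. The map $H^2(B',\Gamma)\to H^2(B',R^1\pi_*\Lambda)$ induced by restriction is injective.
\end{lem}

\begin{proof}
We first observe that a class $\gamma\in H^3(B',\Lambda)$ vanishes if $\pi^*\gamma$ extends to $\cC$. Since $H^3(|L|,\Lambda)=0$, the class $\gamma$ is determined by its values on small $3$-spheres linking the components of $|L|\setminus B'$ of codimension two. The curve over a general point of such a component is reduced, so $\pi$ has a local section there. The sphere lifts along this section and bounds a ball in $\cC$. So all these values vanish.

In particular $\pi^*$ is injective on $H^3(B',\Lambda)$. In the Leray spectral sequence of $\cC'\to B'$, the differential $E_2^{1,1}\to E_2^{3,0}$ is therefore zero, and $E_2^{1,1}=F^1H^2/F^2H^2$. By purity,
\[
H^2(\cC',\Lambda)=H^2(\cC,\Lambda)=H^2(S,\Lambda)\oplus\Lambda H.
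\]
The fibres over $B'$ are irreducible, so $F^1=H^2(S,\Lambda)_\pr\oplus\Lambda H$ and $F^2=\Lambda H$. This proves the first claim.

Every element of $H^2(B',\Gamma)$ has the form $H\cdot b$ with $b\in\Gamma$. Suppose its image vanishes. Comparing the Leray spectral sequences of $B'\times S$ and $\cC'$ over $B'$, we find that $H\cup b\in H^3(\cC',\Lambda)$ equals $\pi^*\gamma$ for some $\gamma$. The observation gives $\gamma=0$. By purity, $H\cup b$ then vanishes on $\cC$. The projective bundle formula gives $b=0$.
\end{proof}

The next lemma is a case of Woolf's theorem \cite{Wo}. Its proof uses only that a general member of the hypersurface $\Delta$ is integral.

\begin{lem}\label{lem:franchetta}
Every section of $\Pic_{\cC/B}$ over $B$ comes from $\Pic(S)$.
\end{lem}

\begin{proof}
The obstruction to representing a section by a line bundle on $\cC_B$ is a class $\beta\in\Br(B)$ with $\pi^*\beta=0$. The fibre of $\pi$ over the generic point of $\Delta$ is geometrically integral. So the residue of $\beta$ along $\Delta$ vanishes, and $\beta\in\Br(|L|)=0$. The resulting line bundle extends to $\cC$, and $\Pic(\cC)=\Pic(S)\oplus\Z H$.
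\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sha}]
For the constant sheaf $\Gamma$, the analogue of \eqref{eq:five} is
\[
0\to H^1(B,\Gamma)\to\Gamma\xrightarrow{\ eH\ }H^2(B',\Gamma),
\]
so $H^1(B,\Gamma)=\Gamma[e]=\Pic(S)[e]$. This sequence maps to \eqref{eq:five}. By Lemmas~\ref{lem:invariants} and~\ref{lem:leray}, the kernel of the last map of \eqref{eq:five} is $\Gamma[e]$, and $H^1(B,\Gamma)$ maps isomorphically onto it. Hence
\[
H^1(B,\mathbb V)\simeq\Pic(S)[e]\oplus H^2(S,\Lambda)_\pr.
\]

Since $B$ is smooth, $\Sha(\cJ)$ injects into the Galois cohomology of the generic fibre, so it is torsion. The Kummer sequences of $\cJ$ then give
\[
0\to\cJ(B)\otimes\Lambda\to H^1(B,\mathbb V)\to\Sha(\cJ)\to0.
\]
By Lemma~\ref{lem:franchetta}, $\cJ(B)$ is the image of $L^\perp$. For $M\in L^\perp$, the element $M\otimes\frac1q$ maps to the torsor of fibrewise $q$-th roots of $M$. This is the image under the Leray map $F^1H^2\to E_2^{1,1}$ of the gerbe of $q$-th roots of $M$, whose class is $c_1(M)\otimes\frac1q$. The formula for $\Sha(\cJ)$ follows.

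The degree map is already onto $\Lambda$ on the subgroup $\Pic(S)\otimes\Lambda$ of $H^2(S,\Lambda)$. So $H^2(S,\Lambda)_\pr$ surjects onto the quotient $\Br(S)$. Write $\Pic(S)=L^\perp\oplus\Z M_0$ with $M_0\cdot L=m$. The kernel of $\Sha(S,L)\to\Br(S)$ is then cyclic of order $m$, generated by $M_0\otimes\frac1m$. The corresponding torsor of $m$-th roots of $M_0$ lies in $\Pic^1_{\cC/B}$, so it induces the class $[\Pic^1_{\cC/B}]$.

Finally, let $L$ be $3$-very ample. By Proposition~\ref{prop:3va}, $N\geq5$, and outside a set of codimension three each singular member has one node, two nodes, or one cusp. Suppose such a curve is reducible. Then it is $C_1+C_2$ with $C_1\cdot C_2\in\{1,2\}$. We have $C_i^2\geq3-C_1\cdot C_2$, while $C_1^2\,C_2^2\leq(C_1\cdot C_2)^2$ by the Hodge index theorem. Hence $C_1\cdot C_2=2$ and, after renumbering, $C_1^2\in\{1,2\}$.

The members of $|C_1|$ have degree at most $4$, so they are integral. As no subscheme of length four lies in a plane, they are rational normal curves. Thus $S$ is rational and $\dim|C_1|=C_1^2+1$. If $C_1^2=2$, some member is singular at a given point, a contradiction. So $|C_1|$ defines a birational morphism to $\PP^2$. It contracts no curve, since all members are integral. Therefore $(S,L)=(\PP^2,\cO(3))$.
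\end{proof}

\begin{rmk}
For plane cubics, \cite{HP} also asks for the element of order two in $\Sha(\cJ)$. Write $\cJ$ as $y^2=p(t)=t^3+at+b$, where $a$ and $b$ are multiples of the Aronhold invariants \cite{ART}. The discriminant $D$ of $p$ is then a reduced equation of $\Delta$. Let $\theta$ be a root of $p$. By $2$-descent, $H^1(\C(B),\cJ[2])$ consists of the square classes in $\C(B)(\theta)$ with square norm. The element $D\,p'(\theta)$ has norm $-D^4$, is homogeneous of even degree, and is invertible over $B$. So it defines a class in $H^1(B,\cJ[2])$. This class is nonzero, as the element has valuation one at the place above $\Delta$ where $\theta$ is the simple root. Since $\cJ(B)=0$ by Lemma~\ref{lem:franchetta}, its image in $\Sha(\cJ)$ has order two.
\end{rmk}

\section{Examples}

The first two examples prove Theorem~\ref{thm:sharp}.

\subsection{Curves of bidegree $(2,2)$}
Let $X=\PP^1\times\PP^1$ and $L=\cO(2,2)$, so that $N=8$ and $e=12$. The curves have arithmetic genus one, so those with two singular points are non-integral. The non-reduced ones form a family of dimension $3$ and contribute no divisor to $\Sigma$. The reducible ones form three families of dimension $6$, of types
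\[
(1,1)+(1,1),\qquad(1,0)+(1,2),\qquad(0,1)+(2,1),
\]
whose general members have two nodes. Marking a node gives three irreducible divisors $W_1,W_2,W_3$, each of degree two over its image.

The divisors $W_2$ and $W_3$ consist of the pairs $(D,x)$ such that $D$ contains one or the other ruling through $x$. Each is cut out by the second derivative along that ruling. This is a nonzero linear form on every fibre of $\Sigma\to X$, and a section of $H+L+2\omega$, where $\omega$ is the cotangent bundle of the ruling. So $W_2\equiv W_3\equiv H$ modulo $2$. Lemma~\ref{lem:conductor} gives $W_1+W_2+W_3\equiv H$, hence also $W_1\equiv H$. By Theorem~\ref{thm:general}, $\Br(B)$ is the kernel of the sum map $(\Z/2\Z)^3\to\Z/2\Z$, which is $(\Z/2\Z)^2$.

\subsection{Fermat surfaces}
Let $X=\{x_0^d+\dots+x_3^d=0\}$ with $d\geq3$, and $L=\cO(1)$. Then $\Sigma=X$ and $\nu$ is the Gauss map. It sends each line of $X$ with degree $d-1$ onto a line. So every line is one of the $W_i$, and its push-forward is divisible by $d-1$.

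For $\zeta^d=-1$, the plane $x_0=\zeta x_1$ cuts out a sum $C_\zeta$ of $d$ lines, and different $\zeta$ give different lines. The elements $\sum a_\zeta C_\zeta$ with $a_\zeta\in\frac1{d-1}\Z/\Z$ and $\sum a_\zeta=0$ lie in the kernel of $(\mathrm{cl},\nu_*)$. As $\Gamma=0$, Theorem~\ref{thm:general} gives $(\Z/(d-1)\Z)^{d-1}\subset\Br(B)$. In particular, every finite abelian group embeds in $\Br(B)$ for some very ample bundle on a simply connected surface.

\subsection{Lagrangian fibrations of generalized Kummer type}\label{sec:kummer}
Let $(A,L)$ be a $(1,k)$-polarized abelian surface of Picard rank one, with $k\geq5$. Then $L$ is very ample by Reider's theorem, and $\Delta$ is a hypersurface of degree $6k$. There is a Lagrangian fibration $h\colon Y\to|L|\simeq\PP^{k-1}$ of a hyperk\"ahler variety of generalized Kummer type, whose fibre over a smooth curve $C$ is a torsor under $\ker(\Pic^0(C)\to A)$; see \cite{De,Yo}. Let $h_\sm\subset|L|$ be the open set over which $h$ is smooth.

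\begin{cor}
The group $\Br(h_\sm)$ contains $(\Q/\Z)^4$.
\end{cor}

\begin{proof}
The rational first homology of the fibre over $C$ is the vanishing homology of $C$. It is nonzero and has no invariants under $\pi_1(B)$, which is generated by conjugate meridians of $\Delta$. So the local monodromy around $\Delta$ is nontrivial, and $h_\sm\subset B$. Therefore $\Br(B)$ injects into $\Br(h_\sm)$. By Theorem~\ref{thm:general}, it contains $H^1(A,\Q/\Z)\simeq(\Q/\Z)^4$.
\end{proof}

\end{document}
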